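\documentclass[prd,amsmath,amssymb]{revtex4}
\usepackage{amsthm,bm}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{{\sf H}}
\newcommand{\CC}{{\sf C}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bdelta}{\bm{\delta}}
\newcommand{\WF}{{\rm WF}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\rr}{\langle{:}\rho{:}\rangle_\omega}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{Sharp Quantum Weak Energy Inequalities for Spin-One Fields in Curved Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum weak energy inequalities (QWEIs) limit how negative a time average of the energy density of a quantum field can be. We determine the optimal QWEI for the Maxwell and Proca fields along any timelike curve in any four-dimensional globally hyperbolic spacetime. For each weight $g^2$, the infimum of the averaged energy density over Hadamard states is given by a trace-norm formula in the modes of a reference state. For nonnegative $g$ we also find the best coefficient of the leading term $\int|g''|^2$ of the bound. It is $11s/(270\pi^2)$, where $s$ is the number of polarisations, whatever the spacetime, curve and mass. This is $88/135$ times the coefficient in the bound of Fewster and Pfenning. Closed-form inequalities are given for inertial and stationary worldlines in Minkowski space and for the static Einstein universe.
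\end{abstract}
\maketitle

\section{Introduction}

The energy density of a classical Maxwell or Proca field is a sum of squares, so no observer finds it negative. This positivity does not survive quantisation~\cite{EGJ}. What survives, as Ford anticipated~\cite{Ford78}, is a lower bound on time averages. If $\rho$ is the energy density along a timelike curve $\gamma$ with proper time $\tau$, normal ordered relative to a state $\omega_0$, a \emph{quantum weak energy inequality} (QWEI) asserts that
\begin{equation}
\int d\tau\, g(\tau)^2\,\rr(\tau)\ \ge\ -\B(g)
\label{eq:QWEI}
\end{equation}
for all Hadamard states $\omega$, with $\B(g)$ finite and independent of $\omega$.

The first electromagnetic QWEI was found by Ford and Roman~\cite{FR97} for a Lorentzian weight. For general weights and inertial curves in Minkowski space one may take
\begin{equation}
\B(g)=\frac{s}{16\pi^2}\int d\tau\,g''(\tau)^2 ,
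\label{eq:old}
\end{equation}
with $s=1$ for the scalar field~\cite{FE}, $s=2$ for the Maxwell field~\cite{Pfen02} and $s=3$ for the Proca field~\cite{FP}. Fewster and Pfenning~\cite{FP}, extending Fewster's microlocal argument~\cite{Few00}, proved a QWEI for both spin-one fields along arbitrary timelike curves. Their spacetimes are globally hyperbolic, with compact Cauchy surfaces of trivial first homology.

Later work removed the reference state in the scalar case~\cite{FS} and evaluated the bounds along stationary worldlines~\cite{FT}. The closest result to ours is that of Fewster and Lomax Ford~\cite{FLF}. The bound of~\cite{FP} depends on a tetrad along $\gamma$, and they optimise it over uniformly rotating tetrads on stationary worldlines. This improves the lower-order terms but leaves the leading term~(\ref{eq:old}) unchanged.

These bounds have never been expected to be optimal~\cite{Few00}, and there is numerical evidence that they are not~\cite{Dawson,FFR}. To our knowledge, optimal worldline bounds for general weights have been established only for conformal fields in two dimensions, by Flanagan~\cite{Flan} and by Fewster and Hollands~\cite{FH}.

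We prove two results. The first, Theorem~\ref{thm:optimal}, identifies the least possible $\B(g)$ in~(\ref{eq:QWEI}) for every real $g\in C_0^\infty$, with no restriction on the Cauchy surfaces. The second, Theorem~\ref{thm:sharp}, finds the best coefficient of $\int g''^2$ for $g\ge0$, that is, when $g$ is the positive square root of the weight. The coefficient is the same in every spacetime and on every curve. For inertial curves in Minkowski space the resulting inequality is
\begin{equation}
\int d\tau\, g^2\,\rr\ \ge\ -\frac{11\,s}{270\pi^2}\int d\tau\,g''^2\qquad(g\ge0),
\label{eq:new}
\end{equation}
and the constant cannot be reduced. We also show that the condition $g\geq0$ cannot be dropped.

Several ingredients come from earlier work. Point-splitting on the worldline and the use of positivity follow~\cite{Few00,FP}. Treating the averaged energy density as a quadratic Hamiltonian is familiar from~\cite{Helfer,Dawson}, and ground state energies of such Hamiltonians are known under various operator hypotheses~\cite{Helfer,Der}. We use instead a duality argument which needs no such hypotheses and stays within the Hadamard class. Its finite-dimensional core is Helstrom's formula for discriminating two quantum states~\cite{Helstrom}. The explicit bound comes from a time coordinate adapted to the weight. This is Flanagan's idea in two dimensions~\cite{Flan}, and related freedoms in higher-dimensional bounds are noted in~\cite{FS,FFK}. Here the appropriate coordinate turns out to be $\int g^{-2/3}d\tau$, although reparametrisations are not symmetries of the theory.

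Section~\ref{sec:prelim} describes the fields and their restriction to a worldline. The optimal QWEI is proved in Sec.~\ref{sec:optimal} and the sharp coefficient in Sec.~\ref{sec:sharp}. Section~\ref{sec:examples} gives examples. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

We use the conventions of~\cite{FP}. In particular $\hbar=c=1$, the signature is $(+,-,-,-)$, and $\widehat u(\nu)=\int d\tau\,u(\tau)e^{i\nu\tau}$. Forms are paired bilinearly by $\langle\phi,f\rangle=\int\phi\wedge*f$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ inner product, antilinear in the first slot, and its norm. For a bidistribution $W$ we write $W[f]=W(\overline f,f)$.

\subsection{Fields and Hadamard states}

Let $\M$ be an oriented four-dimensional globally hyperbolic spacetime, and let $E_M$ be the advanced-minus-retarded solution of $\Box+M^2$. Each theory has a unital $*$-algebra with generators $\Phi(f)$, linear in the test form $f$ and obeying $\Phi(f)^*=\Phi(\overline f)$. The remaining relations are as follows.
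\begin{description}
\item[Proca ($M>0$, $s=3$):] $\Phi=\A$ is a one-form, $(-\bdelta\bd+M^2)\A=0$ weakly, and $[\A(f),\A(f')]=-iE_M(f,(1-M^{-2}\bd\bdelta)f')$.
\item[Maxwell ($M=0$, $s=2$):] $\Phi=\F$ is a two-form, $\bd\F=0$ and $\bdelta\F=0$ weakly, and $[\F(f),\F(f')]=-iE_0(\bdelta f,\bdelta f')$.
\end{description}
Working with the field strength, as in~\cite{DL}, avoids topological hypotheses. A state on the algebra of potentials induces one on this algebra through $\F(f)=[\A](\bdelta f)$, so our lower bounds apply to it. On the spacetimes of~\cite{FP} the first and second de~Rham cohomology groups vanish and the two algebras coincide.

A state $\omega$ is \emph{Hadamard} if $W_\omega(f,f')=\omega(\Phi(f)\Phi(f'))$ is a distribution with
\begin{equation}
\WF(W_\omega)\subset\N^+\times\N^-,
\label{eq:Had}
\end{equation}
where $\N^\pm$ are the bundles of nonzero future and past pointing null covectors~\cite{Radz,SV}. We fix a Hadamard reference state $\omega_0$ with two-point function $W_0$. Such states always exist for the Proca field~\cite{MMV,Few25}; for the Maxwell field see~\cite{FP,Schmid}.

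We need two standard facts.
\begin{enumerate}
\item[H1.] Two distributions obeying~(\ref{eq:Had}), whose antisymmetric parts agree modulo $C^\infty$, have a smooth difference. Indeed, the wave-front set of the difference lies in both $\N^+\times\N^-$ and $\N^-\times\N^+$. In particular $W_\omega-W_0$ is smooth, real and symmetric.
\item[H2.] If $k$ is a smooth, real, symmetric bisolution and $W=W_0+k$ obeys $W[f]\ge0$ for all $f$, then $W$ is the two-point function of a Hadamard state. One takes the vacuum of $\Phi(f)=a(\overline f)+a^*(f)$ on the Fock space over the Hilbert space defined by $W[\cdot]$.
\end{enumerate}

\subsection{Restriction to a worldline}

Let $\gamma:I\to\M$ be a smooth future-directed timelike curve, parametrised by proper time on an open interval $I$. Choose an orthonormal frame $e_a$ near $\gamma$ with $e_0=\dot\gamma$ on $\gamma$. For a smooth field configuration $\phi$, put
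\begin{equation}
(X\phi)(\tau)=\frac1{\sqrt2}\Big(\F(e_a,e_b)_{a<b}\ ;\ M\A(e_a)\Big)\Big|_{\gamma(\tau)}\in\complex^N .
\end{equation}
For the Proca field $\phi=\A$, $\F=\bd\A$ and $N=10$. For the Maxwell field $\phi=\F$, the last four entries are omitted and $N=6$. The classical energy density along $\gamma$ is $|X\phi|^2$.

As shown in~\cite{Few00,FP}, condition~(\ref{eq:Had}) allows the pull-back $w_\omega=(X\otimes X)W_\omega$. This is an $N\times N$ matrix of distributions on $I\times I$. It is of positive type, and
\begin{equation}
\WF(w_\omega)\subset\{(\tau_1,\zeta_1;\tau_2,-\zeta_2):\zeta_1,\zeta_2>0\}.
\label{eq:WFw}
\end{equation}
Its matrix trace $T_\omega$ is the point-split energy density. Writing $w_0$ and $T_0$ for the reference state, we have
\begin{equation}
\rr(\tau)=(T_\omega-T_0)(\tau,\tau).
\end{equation}

Throughout, $t=\tau_1-\tau_2$, $c=(\tau_1+\tau_2)/2$ and $\ell(t)=\log(0+it)$, so that $\ell'(t)=(t-i0)^{-1}$. The next lemma is proved in Appendix~\ref{app:local}.

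\begin{Lemma}\label{lem:local}
Near each point of the diagonal of $I\times I$,
\begin{equation}
w_0=\frac{U}{(t-i0)^4}+U_1\,\ell(t)+U_2
\label{eq:wlocal}
\end{equation}
for smooth matrix functions $U,U_1,U_2$. On the diagonal $U$ is a constant matrix $\CC$, equal to $(2\pi^2)^{-1}\openone_6$ for the Maxwell field and $(2\pi^2)^{-1}\openone_6\oplus(4\pi^2)^{-1}{\rm diag}(3,1,1,1)$ for the Proca field. Moreover
\begin{equation}
T_0=\frac{\kappa}{(t-i0)^4}+\frac{a(c)}{(t-i0)^2}+b(\tau_1,\tau_2)\,\ell(t)+r(\tau_1,\tau_2),
\qquad \kappa=\Tr\CC=\frac{3s}{2\pi^2},
\label{eq:Tlocal}
\end{equation}
with $a,b,r$ smooth and $a$ real.
\end{Lemma}

\subsection{Modes of the reference state}\label{sec:modes}

Call a smooth complex form $\phi$ a \emph{mode} of $\omega_0$ if
\begin{equation}
\|\phi\|_0:=\sup\{|\langle\overline\phi,f\rangle|:\ W_0[f]\le1\}<\infty .
\end{equation}
A mode annihilates every $f$ with $W_0[f]=0$ and therefore solves the field equations. By the Riesz lemma, the modes embed isometrically in the Hilbert space defined by $W_0[\cdot]$. Thus $\|\cdot\|_0$ comes from an inner product, and orthonormal modes $\phi_1,\dots,\phi_n$ obey Bessel's inequality
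\begin{equation}
\sum_j|\langle\overline{\phi_j},f\rangle|^2\le W_0[f].
\label{eq:Bessel}
\end{equation}
The normalised positive frequency solutions of an ultrastatic vacuum are examples.

For compactly supported $v\in L^2(I;\complex^N)$, define the distributional form $X^tv$ by $\langle\phi,X^tv\rangle=\int d\tau\,v\cdot X\phi$. If $v$ is smooth, $\WF(X^tv)$ is conormal to $\gamma$ and so contains no null covectors. Then $\phi_v=W_0(\cdot,X^tv)$ is smooth by Theorem~8.2.13 of~\cite{Hor}, and
\begin{equation}
X\phi_v=w_0v,\qquad \|\phi_v\|_0^2\le(v,w_0v),
\label{eq:phiv}
\end{equation}
where $w_0$ acts as an integral kernel. The second statement is the Cauchy--Schwarz inequality for $W_0$, extended to $X^tv$ by mollification as in the proof of Theorem~2.2 of~\cite{Few00}.

\section{The Optimal Quantum Weak Energy Inequality}\label{sec:optimal}

Let $\HH=L^2(\real;\complex^N)$. For an operator $Z$ on $\HH$ put $\overline Zu=\overline{Z\overline u}$, and call $Z$ \emph{real} if $\overline Z=Z$. For positive $Z$ of finite rank define
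\begin{equation}
\mu(Z)=\Tr Z-\tfrac12\Tr|Z-\overline Z|.
\end{equation}
This functional is positively homogeneous, continuous in trace norm, and invariant under conjugation by real unitaries. Let $\PP$ be the set of operators with $0\le P\le1$ and $P+\overline P=1$.

\begin{Lemma}\label{lem:dual}
(a) $\mu(Z)=\min_{P\in\PP}2\,\Tr PZ$. In particular $\mu$ is monotone.

(b) Let $(Z_i)$ be an upward directed family of positive finite-rank operators. Then $\sup_i\mu(Z_i)=\min_{P\in\PP}\sup_i2\,\Tr PZ_i$.

(c) If in addition $K$ is real, self-adjoint and of trace class, and $(u,Ku)\le\sup_i(u,Z_iu)$ for all $u\in\HH$, then $\Tr K\le\sup_i\mu(Z_i)$.
\end{Lemma}

\begin{proof}
(a) Write $P=(1+J)/2$, where $J$ is a self-adjoint contraction with $\overline J=-J$. Since $\Tr JZ$ is real, it equals $-\Tr J\overline Z$. Hence $2\,\Tr PZ=\Tr Z+\frac12\Tr J(Z-\overline Z)\ge\mu(Z)$. Equality holds for $J=-{\rm sgn}(Z-\overline Z)$, which is admissible because ${\rm sgn}$ is odd.

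(b) Let $q=\sup_i\mu(Z_i)$. The set $\PP$ is compact in the weak operator topology. Its subsets $\{P:2\,\Tr PZ_i\le q\}$ are closed, and nonempty by (a). They have the finite intersection property because the family is directed, so they share a point $P_*$. Conversely, (a) gives $\sup_i2\,\Tr PZ_i\ge q$ for every $P\in\PP$.

(c) Reality of $K$ gives $\Tr P_*K=\Tr\overline{P_*}K$, so $\Tr K=2\,\Tr P_*K$. Let $u_n$ be the image of an orthonormal basis under $P_*^{1/2}$. Then
\[
\Tr K=2\sum_n(u_n,Ku_n)\le2\sum_n\sup_i(u_n,Z_iu_n)=\sup_i2\,\Tr P_*Z_i=q,
\]
where directedness justifies exchanging the sum and the supremum.
\end{proof}

Now fix a real $g\in C_0^\infty(I)$. For a finite-dimensional space $L$ of modes, with orthonormal basis $\phi_j$, define an operator on $\HH$ by
\begin{equation}
Z_L=\sum_j|gX\phi_j)(gX\phi_j| .
\end{equation}
We have
\begin{equation}
(u,Z_Lu)=\sup\{|(gX\phi,u)|^2:\ \phi\in L,\ \|\phi\|_0\le1\},
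\label{eq:ZL}
\end{equation}
so $Z_L$ is independent of the basis and increases with $L$.

\begin{Theorem}\label{thm:optimal}
For the Maxwell or Proca field on any globally hyperbolic spacetime, and any real $g\in C_0^\infty(I)$,
\begin{equation}
\inf_\omega\int d\tau\,g^2\,\rr=-\QQ(g),
\end{equation}
where the infimum is over Hadamard states and
\begin{equation}
\QQ(g)=\sup_L\Big(\Tr Z_L-\tfrac12\Tr|Z_L-\overline{Z_L}|\Big)=\min_{P\in\PP}\,\sup_L\,2\,\Tr PZ_L .
\label{eq:Q}
\end{equation}
The infimum is approached by quasifree states for which $W_\omega-W_0$ has finite rank.
\end{Theorem}

\begin{proof}
The two expressions in~(\ref{eq:Q}) agree by Lemma~\ref{lem:dual}(b).

\emph{The inequality.} Let $\omega$ be Hadamard and $k=W_\omega-W_0$. The operator $K$ with smooth compactly supported kernel $-(gX\otimes gX)k$ is real, self-adjoint and of trace class, and $\Tr K=-\int g^2\rr$. By Lemma~\ref{lem:dual}(c) it suffices to prove that $(u,Ku)\le\beta^2$ whenever $u\in\HH$, $\beta>0$ and $\sup_L(u,Z_Lu)<\beta^2$.

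Put $h=X^t(gu)$, so that $(u,Ku)=-k[h]$. Let $\mathcal E$ be the reflexive Fr\'echet space of smooth forms and $\mathcal E'$ its strong dual. We claim that $h$ lies in the closure in $\mathcal E'$ of the absolutely convex set $\mathcal C$ of test forms with $W_0[f]\le\beta^2$. If not, the Hahn--Banach theorem gives $\phi\in\mathcal E$ with $|\langle\overline\phi,f\rangle|\le1$ on $\mathcal C$ and $|\langle\overline\phi,h\rangle|>1$. The first condition says that $\phi$ is a mode with $\|\phi\|_0\le1/\beta$. Then~(\ref{eq:ZL}) gives $|\langle\overline\phi,h\rangle|=|(gX\phi,u)|<1$, a contradiction.

On $\mathcal C$, positivity of $\omega$ gives $-k[f]\le W_0[f]\le\beta^2$. The smooth kernel $k$ defines a separately continuous bilinear form on $\mathcal E'\times\mathcal E'$. On strong duals of reflexive Fr\'echet spaces such a form is jointly continuous (Theorem~41.1 of~\cite{Treves}). Hence $-k[h]\le\beta^2$, as required.

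\emph{Optimality.} Fix $L$, and let $\psi_1,\dots,\psi_m$ list the real and imaginary parts of the $\phi_j$. These are real smooth solutions, and $\sum_j\phi_j\otimes\overline{\phi_j}=\sum_{p,q} z_{pq}\,\psi_p\otimes\psi_q$ for a positive matrix $z$. Let $Y:\complex^m\to\HH$ send the $p$th basis vector to $gX\psi_p$. Then $Y^*Y$ is real and $Z_L=YzY^*$. For $\epsilon>0$ set
\[
S=(Y^*Y+\epsilon)^{1/2},\qquad \Delta=S(z-\overline z)S,\qquad n=\tfrac12\big(z+\overline z-S^{-1}|\Delta|S^{-1}\big).
\]
Since $\Delta$ is Hermitian and purely imaginary, $n$ is real and symmetric. Also $z-n=\frac12S^{-1}(\Delta+|\Delta|)S^{-1}\ge0$. By~(\ref{eq:Bessel}),
\[
W=W_0-\sum_{p,q}n_{pq}\,\psi_p\otimes\psi_q
\]
is therefore of positive type, and by H2 it belongs to a quasifree Hadamard state $\omega$. Using $S^{-1}Y^*YS^{-1}\le1$, we find
\[
-\int d\tau\,g^2\rr=\Tr(Y^*Yn)\ge\Tr Z_L-\tfrac12\Tr|\Delta| .
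\]
The polar decomposition of $Y$ shows that $\Tr|\Delta|\to\Tr|Z_L-\overline{Z_L}|$ as $\epsilon\to0$. Taking the supremum over $L$ completes the proof.
\end{proof}

\noindent{\bf Remarks:} a) The bound of~\cite{FP} corresponds to taking for $P$ the projection onto one half of the frequency axis. That choice depends on the frame and on the sign of $g$, whereas $\QQ(g)$ depends on neither. Finiteness of $\QQ(g)$ follows from Proposition~\ref{prop:reparam} below.\\
b) The definition of Hadamard states in~\cite{FP} uses an auxiliary Klein--Gordon bisolution and implies~(\ref{eq:Had}). If $\omega_0$ is Hadamard in that sense, so are the states just constructed. One subtracts $\sum n_{pq}\psi_p\otimes\psi_q$ from the auxiliary bisolution, replacing each $\psi_p$ by a Lorenz gauge potential in the Maxwell case. The theorem therefore also gives the optimal bound for exactly the class of states considered there.

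\section{The Sharp Leading Coefficient}\label{sec:sharp}

\subsection{Reparametrised bounds}

Let $y$ be a smooth positive function on $\real$, and define a new time coordinate $\sigma$ by $\sigma'=y^{-2}$. Put
\begin{equation}
R(\tau_1,\tau_2)=\frac{\tau_1-\tau_2}{y(\tau_1)y(\tau_2)\,(\sigma(\tau_1)-\sigma(\tau_2))},
\qquad \Psi=g(\tau_1)g(\tau_2)R(\tau_1,\tau_2).
\end{equation}
The function $R$ is smooth and symmetric, and equals $1$ on the diagonal.

\begin{Proposition}\label{prop:reparam}
Let $g\in C_0^\infty(I)$ be real and $g_\alpha=gy^{-1}e^{i\alpha\sigma}$. Then
\begin{equation}
\QQ(g)\le\B_y(g):=\int_0^\infty\frac{d\alpha}{\pi}\,T_0[g_\alpha]
=\frac1{i\pi}\int d\tau_1\,d\tau_2\,\frac{T_0(\tau_1,\tau_2)}{t-i0}\,\Psi(\tau_1,\tau_2)<\infty .
\label{eq:By}
\end{equation}
\end{Proposition}

\begin{proof}
We apply the argument of~\cite{Few00,FP} in the coordinate $\sigma$. Since $T_\omega-T_0$ is smooth and symmetric, Fourier inversion gives
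\[
\int d\tau\,g^2\rr=\int_0^\infty\frac{d\alpha}{\pi}\,(T_\omega-T_0)[g_\alpha].
\]
The inequality follows from $T_\omega[g_\alpha]\ge0$ and Theorem~\ref{thm:optimal}. The cone in~(\ref{eq:WFw}) is preserved by increasing changes of coordinate, so $T_0[g_\alpha]$ decays rapidly as $\alpha\to+\infty$.

For the last expression, insert $e^{-\epsilon\alpha}$ and integrate over $\alpha$. This produces the factor $[i(\sigma(\tau_1)-\sigma(\tau_2)-i\epsilon)]^{-1}$. As $\epsilon\to0$ it converges to its boundary value in H\"ormander's topology for the cone in~(\ref{eq:WFw}). No two covectors of that cone sum to zero, so its product with $T_0$ also converges (Sec.~8.2 of~\cite{Hor}).
\end{proof}

The case $y=1$ is the QWEI of~\cite{FP}. To evaluate $\B_y$, expand at fixed $c$:
\[
\Psi=g(c)^2+\Psi_2(c)t^2+\Psi_4(c)t^4+O(t^6).
\]
Because $\Psi$ is even in $t$, only the $\delta$-function part of an odd power of $(t-i0)^{-1}$ contributes, and
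\begin{equation}
\frac1{i\pi}\int d\tau_1\,d\tau_2\,\frac{a(c)\,\Psi}{(t-i0)^{n+1}}=\int dc\,a(c)\Psi_n(c)\qquad(n=2,4)
\label{eq:residue}
\end{equation}
for any smooth $a$.

Let $V=y''/y$. Both $y$ and $y\sigma$ solve $z''=Vz$, so $\Theta=t/R$ solves this equation in each argument. Adding the two equations gives
\[
\big(2\partial_t^2+\tfrac12\partial_c^2\big)\Theta=\big(2V+\tfrac14V''t^2+O(t^4)\big)\Theta .
\]
Since $\Theta$ is odd in $t$ with leading term $t$, it follows that
\[
\Theta=t+\frac V6t^3+\Big(\frac{V^2}{120}+\frac{V''}{240}\Big)t^5+O(t^7),\qquad
R=1-\frac V6t^2+\Big(\frac{7V^2}{360}-\frac{V''}{240}\Big)t^4+O(t^6).
\]
We also have
\[
g(\tau_1)g(\tau_2)=g^2+\frac{gg''-g'^2}{4}\,t^2+\frac{gg''''-4g'g'''+3g''^2}{192}\,t^4+O(t^6).
\]
Multiplying the two series and integrating by parts, we obtain
\begin{eqnarray}
\Psi_2&=&\tfrac14(gg''-g'^2)-\tfrac16Vg^2,\label{eq:Psi2}\\
24\int dc\,\Psi_4&=&\int dc\,\Big[g''^2-\tfrac25V(3gg''-2g'^2)+\tfrac7{15}V^2g^2\Big].\label{eq:Psi4}
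\end{eqnarray}
We now adapt $y$ to the weight.

\begin{Lemma}\label{lem:cube}
Let $g\ge0$, $G=g+\epsilon$ and $y=G^{1/3}$. As $\epsilon\to0^+$,
\begin{equation}
\kappa\int dc\,\Psi_4\to\frac{11s}{270\pi^2}\|g''\|^2,\qquad
\Psi_2\to\frac7{36}gg''-\frac{23}{108}g'^2,
\label{eq:limits}
\end{equation}
the second limit being pointwise and bounded. For every $\epsilon>0$,
\begin{equation}
|\Psi-g(\tau_1)g(\tau_2)|\le\Big|\int_{\tau_2}^{\tau_1}d\tau\,|(G^2)'|\Big| .
\label{eq:osc}
\end{equation}
\end{Lemma}

\begin{proof}
Here $V=D_\epsilon/(9G)$, where $D_\epsilon=3g''-2g'^2/G$. Direct differentiation gives
\begin{equation}
D_\epsilon^2=9g''^2-4\,(g'^3/G)',\qquad\text{so}\qquad\|D_\epsilon\|^2=9\|g''\|^2 .
\label{eq:key}
\end{equation}
Taylor's theorem and $g\ge0$ give Glaeser's inequality $g'^2\le2g\sup|g''|$~\cite{Glaeser}. Thus $D_\epsilon$ is bounded uniformly in $\epsilon$.

Let $D_0=3g''-2g'^2/g$ where $g>0$, and $D_0=0$ elsewhere. At a zero of $g$ we have $g'=0$, and the zeros with $g''\ne0$ are isolated. Hence $D_\epsilon\to D_0$ almost everywhere, and $\|D_0\|^2=9\|g''\|^2$. By dominated convergence, (\ref{eq:Psi4}) becomes
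\[
\int dc\,\Big[g''^2-\frac2{45}\frac gG D_\epsilon D_0+\frac7{1215}\frac{g^2}{G^2}D_\epsilon^2\Big]
\ \longrightarrow\ \|g''\|^2-\frac{47}{1215}\|D_0\|^2=\frac{88}{135}\|g''\|^2 .
\]
Multiplication by $\kappa/24=s/(16\pi^2)$ gives the first limit. The second follows from~(\ref{eq:Psi2}), since $Vg^2\to(3gg''-2g'^2)/9$ boundedly.

By the mean value theorem, $G(\tau_1)G(\tau_2)R=[G(\tau_1)G(\tau_2)G(\tau_3)]^{2/3}$ for some $\tau_3$ between $\tau_1$ and $\tau_2$. This number and $G(\tau_1)G(\tau_2)$ both lie between the minimum and maximum of $G^2$ on that interval. Since $0\le g\le G$, this proves~(\ref{eq:osc}).
\end{proof}

\subsection{The best constant}

To bound $\QQ$ from below we concentrate the weight at a point of $\gamma$, which we take to be $\tau=0$. For real $g\in C_0^\infty(\real)$ put $g^\lambda(\tau)=\lambda^{3/2}g(\tau/\lambda)$. The norm $\|(g^\lambda)''\|$ is independent of $\lambda$, while $\|(g^\lambda)'\|$ and $\|g^\lambda\|$ tend to zero with $\lambda$. The following consequence of Lemmas~\ref{lem:local} and~\ref{lem:dual} is proved in Appendix~\ref{app:scaling}.

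\begin{Lemma}\label{lem:scaling}
Let $k\mapsto p_k$ be a bounded continuous map from $\real$ to $L^2(\real)$ with $\overline{p_k}=p_{-k}$, and let $m\ge0$ be even and integrable. Suppose that
\begin{equation}
\int dk\,m(k)\,|(p_k,u)|^2\le\int_0^\infty d\nu\,\nu^3|\widehat{gu}(\nu)|^2
\qquad\text{for all }u\in L^2(\real).
\label{eq:minor}
\end{equation}
Then
\[
\liminf_{\lambda\to0^+}\QQ(g^\lambda)\ge\frac{s}{4\pi^2}\int dk\,m(k)\|p_k\|^2 .
\]
\end{Lemma}

\begin{Theorem}\label{thm:sharp}
Consider the Maxwell or Proca field along any timelike curve $\gamma:I\to\M$, with any Hadamard reference state. Let $J\subset I$ be a compact interval of positive length.

(a) There is a constant $C_J$ such that
\begin{equation}
\int d\tau\,g^2\,\rr\ \ge\ -\frac{11s}{270\pi^2}\|g''\|^2-C_J\big(\|g'\|^2+\|g\|^2\big)
\label{eq:main}
\end{equation}
for all Hadamard states $\omega$ and all smooth $g\ge0$ supported in $J$.

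(b) If $11s/(270\pi^2)$ is replaced by a smaller number, statement (a) is false.

(c) If an inequality of the form~(\ref{eq:main}) holds for all real smooth $g$ supported in $J$, its leading coefficient is at least $\frac{8}{7\zeta(3)}\cdot\frac{s}{16\pi^2}$. This exceeds $11s/(270\pi^2)$.
\end{Theorem}

\begin{proof}
(a) Suppose first that~(\ref{eq:Tlocal}) holds on a neighbourhood of $J\times J$. Insert it in~(\ref{eq:By}), with $y$ as in Lemma~\ref{lem:cube}. By~(\ref{eq:residue}),
\[
\B_y(g)=\kappa\int\Psi_4+\int a\Psi_2
+\frac1{i\pi}\iint(g\otimes g)\Big(\tfrac12b\,\partial_t(\ell^2)+r\,\partial_t\ell\Big)
+\frac1{i\pi}\iint\frac{\Psi-g\otimes g}{t}\,(b\ell+r).
\]
As $\epsilon\to0$, the first term tends to $11s\|g''\|^2/(270\pi^2)$. Each of the others is bounded in the limit by a multiple of $\|g'\|^2+\|g\|^2$ that does not depend on $g$:
\begin{itemize}
\item For the second, use~(\ref{eq:limits}) and integrate $agg''$ by parts.
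\item For the third, integrate by parts in $t$ and apply the Cauchy--Schwarz inequality in $c$. Both $\ell$ and $\ell^2$ are locally integrable.
\item For the fourth, (\ref{eq:osc}) gives $|t|^{-1}\int dc\,|\Psi-g\otimes g|\le\int|(G^2)'|$ at each $t\neq0$. The right-hand side tends to $2\int|gg'|\le2\|g\|\|g'\|$, and $|b\ell+r|$ is bounded on $J\times J$ by an integrable function of $t$.
\end{itemize}

For general $J$, choose finitely many smooth $\chi_j\ge0$, each supported in an interval of the kind just treated, with $\sum\chi_j^2=1$ on $J$. Add the inequalities for the functions $\chi_jg$. Since $\sum\chi_j\chi_j'=0$ on $J$,
\[
\sum_j\big((\chi_jg)''\big)^2=g''^2+2gg''\sum_j\chi_j\chi_j''+\sum_j(2\chi_j'g'+\chi_j''g)^2 .
\]
An integration by parts in the middle term gives~(\ref{eq:main}).

(b) Place $\tau=0$ in the interior of $J$. If~(\ref{eq:main}) holds with leading coefficient $\beta$, Theorem~\ref{thm:optimal} gives
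\begin{equation}
\beta\,\|g''\|^2\ge\liminf_{\lambda\to0^+}\QQ(g^\lambda)
\label{eq:beta}
\end{equation}
for every nonnegative $g\in C_0^\infty(\real)$.

Let $g$ be supported in $(0,\infty)$, and put $h=gu$ with $u\in L^2(\real)$. The Mellin transform of $\nu^2e^{-\epsilon\nu}\widehat h(\nu)$ is
\[
\int_0^\infty d\nu\,\nu^{1+ik}e^{-\epsilon\nu}\,\widehat h(\nu)=\Gamma(2+ik)\int d\tau\,\frac{h(\tau)}{(\epsilon-i\tau)^{2+ik}} .
\]
As $\epsilon\to0$ this tends to $-\Gamma(2+ik)e^{-\pi k/2}(p_k,u)$, where $p_k=g\,\tau^{-2+ik}$. Now $|\Gamma(2+ik)|^2=\pi k(1+k^2)/\sinh\pi k$. Plancherel's theorem and Fatou's lemma therefore give
\[
\int_0^\infty d\nu\,\nu^3|\widehat h(\nu)|^2\ge\int dk\,\frac{k(1+k^2)}{e^{2\pi k}-1}\,|(p_k,u)|^2 .
\]
Replacing $k$ by $|k|$ in the fraction can only decrease it. So~(\ref{eq:minor}) holds with
\[
m(k)=\frac{|k|(1+k^2)}{e^{2\pi|k|}-1},\qquad\int dk\,m(k)=2\Big(\frac1{24}+\frac1{240}\Big)=\frac{11}{120}.
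\]
Lemma~\ref{lem:scaling} and~(\ref{eq:beta}) now yield
\begin{equation}
\beta\,\|g''\|^2\ge\frac{11s}{480\pi^2}\int_0^\infty d\tau\,\frac{g^2}{\tau^4}.
\label{eq:Milne}
\end{equation}
Take $g=\tau^{3/2}\chi(\Lambda^{-1}\log\tau)$, where $0\le\chi\in C_0^\infty(\real)$ and $\|\chi\|=1$. Then $\int g^2\tau^{-4}=\Lambda$ and $\|g''\|^2=\frac9{16}\Lambda+O(\Lambda^{-1})$. Letting $\Lambda\to\infty$ gives
\[
\beta\ge\frac{16}9\cdot\frac{11s}{480\pi^2}=\frac{11s}{270\pi^2}.
\]

(c) Now~(\ref{eq:beta}) holds for all real $g$. Take $g=\chi(\tau/\Lambda)\cos\tau$, and put $h=gu$ and $v=\chi(\tau/\Lambda)u$. Then $2\widehat h(\nu)=\widehat v(\nu-1)+\widehat v(\nu+1)$. Since $\widehat v$ vanishes at infinity,
\[
\widehat v(k)=2\sum_{n\ge0}(-1)^n\,\widehat h(\nu_n),\qquad\nu_n=k+1+2n .
\]
For $|k|<1$ we have $\nu_n\ge(1-|k|)(1+2n)$, and $\sum_n(1+2n)^{-3}=7\zeta(3)/8$. By the Cauchy--Schwarz inequality,
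\[
m(k)\,|\widehat v(k)|^2\le\sum_{n\ge0}\nu_n^3|\widehat h(\nu_n)|^2,\qquad m(k)=\frac{2(1-|k|)^3}{7\zeta(3)} .
\]
Set $m=0$ for $|k|\ge1$ and integrate over $|k|<1$. This gives~(\ref{eq:minor}) with $p_k=\chi(\tau/\Lambda)e^{-ik\tau}$, for which $\int dk\,m\|p_k\|^2=\Lambda/(7\zeta(3))$. Since $\|g''\|^2=\Lambda/2+o(\Lambda)$, the claim follows.
\end{proof}

\noindent{\bf Remarks:} a) With $y=1$, the proof of (a) shows that on short intervals the bound of~\cite{FP} is~(\ref{eq:old}) plus lower-order terms, in every frame. For $g\ge0$ the leading term is thus always reduced by the factor $88/135$.\\
b) The Mellin modes in (b) are those of the Milne universe~\cite{BD}, and $9/16$ is the constant in Rellich's inequality $\|g''\|^2\ge\frac9{16}\int g^2\tau^{-4}$.\\
c) Sharpness here concerns a coefficient valid for all $g\ge0$. For an individual weight, $\QQ(g)$ may be smaller. If $g$ may change sign, the best coefficient lies between $8/(7\zeta(3))>0.95$ and $1$ times that in~(\ref{eq:old}). We have not determined its value.\\
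d) The renormalised energy density of $\omega_0$ is smooth. So~(\ref{eq:main}) also holds for the renormalised energy density, with a different $C_J$.\\
e) Both theorems and their proofs apply to the minimally coupled scalar field with $s=1$. There $X\phi=2^{-1/2}(e_a\phi\,;M\phi)$ and $\CC=(4\pi^2)^{-1}{\rm diag}(3,1,1,1,0)$.

\section{Examples}\label{sec:examples}

Throughout this section $g\ge0$.

\subsection{Minkowski Spacetime}

Let $\gamma$ be inertial, with a constant frame, and let $\omega_0$ be the vacuum. By Sec.~VI\,A of~\cite{FP},
\[
T_0[h]=\frac s{4\pi^2}\int_M^\infty d\nu\,\nu^2\sqrt{\nu^2-M^2}\,|\widehat h(\nu)|^2\le\frac s{4\pi^2}\int_0^\infty d\nu\,\nu^3|\widehat h(\nu)|^2 .
\]
The last expression is the quadratic form of $\kappa(t-i0)^{-4}$. Hence $\B_y(g)\le\kappa\int\Psi_4$, and Lemma~\ref{lem:cube} proves~(\ref{eq:new}). By Theorem~\ref{thm:sharp}(b), the constants
\begin{equation}
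\frac{11}{135\pi^2}\quad\text{(Maxwell)},\qquad\frac{11}{90\pi^2}\quad\text{(Proca, any mass)}
\end{equation}
are the best possible. They replace $1/(8\pi^2)$ and $3/(16\pi^2)$.

A cutoff argument extends~(\ref{eq:new}) to smooth $g\ge0$ in the Sobolev space $H^2(\real)$, for states in which $g^2\rr$ is integrable. For the Gaussian $g^2=\pi^{-1/2}\tau_0^{-1}e^{-\tau^2/\tau_0^2}$, the bound $-3s/(64\pi^2\tau_0^4)$ becomes $-11s/(360\pi^2\tau_0^4)$.

\subsection{Stationary Worldlines}

For the Maxwell vacuum along a stationary worldline in Minkowski space, Fewster and Lomax Ford~\cite{FLF} show that
\begin{equation}
T_0=\frac3{\pi^2(t-i0)^4}-\frac A{2\pi^2(t-i0)^2}+r(t),\qquad r(0)=\frac B{8\pi^2},
\label{eq:stat}
\end{equation}
with $r$ smooth and even. They obtain the bound
\begin{equation}
\B_1(g)=\frac1{8\pi^2}\int d\tau\,\big(g''^2+2Ag'^2+Bg^2\big).
\label{eq:statold}
\end{equation}
Their best tetrad is the Fermi--Walker one. For it $A=\alpha^2$ and $B=(33\alpha^4+32\alpha^2\theta^2)/90$, where $\alpha$ is the proper acceleration and $\theta$ the torsion of the worldline.

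Insert~(\ref{eq:stat}) in~(\ref{eq:By}). The term $r$ contributes $r(0)\|g\|^2$, and by~(\ref{eq:limits}) $\int\Psi_2\to-\frac{11}{27}\|g'\|^2$. Therefore
\begin{equation}
\int d\tau\,g^2\rr\ge-\frac1{8\pi^2}\int d\tau\,\Big(\frac{88}{135}\,g''^2+\frac{44}{27}\,Ag'^2+Bg^2\Big).
\label{eq:statnew}
\end{equation}
This is strictly stronger than~(\ref{eq:statold}) on every stationary worldline, for every nonzero $g\ge0$.

For uniform acceleration, the right-hand side of~(\ref{eq:statnew}) is
\[
-\frac{11}{135\pi^2}\int d\tau\,\Big(g''^2+\frac52\alpha^2g'^2+\frac9{16}\alpha^4g^2\Big)
=-\frac{11}{135\pi^2}\int dx\,\Big(\frac{d^2\widetilde g}{dx^2}\Big)^2,
\]
where $x=e^{\alpha\tau}/\alpha$ and $\widetilde g=(dx/d\tau)^{3/2}g$. So the accelerated bound is the inertial one with $g$ transformed as a density of weight $-3/2$. The bound~(\ref{eq:statold}) does not have this property.

\subsection{Static Einstein Universe}

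Consider a static observer in the Einstein universe of radius $r_0$, with the Maxwell ground state as reference. The mode sums in Sec.~VI\,C of~\cite{FP} give
\[
T_0=\frac1{2\pi^2r_0^4}\sum_{n=2}^\infty n(n^2-1)e^{-int/r_0}=\frac3{\pi^2}\Big(2r_0\sin\frac{t-i0}{2r_0}\Big)^{-4}.
\]
For $|t|<2\pi r_0$ this has the form~(\ref{eq:stat}), with $A=-r_0^{-2}$ and $B=11/(30r_0^4)$. Thus for $g$ supported in $(0,2\pi r_0)$,
\begin{equation}
\int d\tau\,g^2\rr\ge-\frac{11}{135\pi^2}\int d\tau\,\Big(g''^2-\frac{5g'^2}{2r_0^2}+\frac{9g^2}{16r_0^4}\Big).
\end{equation}

By approximation in $H^2$ this extends to $g=\sin^3(\tau/2r_0)$ on $[0,2\pi r_0]$. For that weight the right-hand side vanishes, so
\[
\int_0^{2\pi r_0}d\tau\,\sin^6\!\Big(\frac{\tau}{2r_0}\Big)\,\rr\ge0,
\]
with equality in the ground state. This provides a check on the coefficients. The weight contains only frequencies up to $3/r_0$, while creating a photon pair requires at least $4/r_0$, so only the positive number-conserving terms survive the average. For the same weight, (\ref{eq:statold}) is strictly positive and so does not exclude negative averages.

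\appendix

\section{Short-distance form of the two-point function}\label{app:local}

Here we prove Lemma~\ref{lem:local}. Work in a causally convex neighbourhood contained in a convex normal neighbourhood of a point of $\gamma$. Let $\Gamma$ be the squared geodesic interval, positive for timelike separation.

We use the following properties of the Hadamard parametrices of $\Box+M^2$ on $p$-forms, $p=0,1$~\cite{Radz,SV}. They have the form
\[
H^{(p)}=-\frac{u^{(p)}}{4\pi^2\Gamma_+}+v^{(p)}\log(-\Gamma_+),
\]
where the subscript denotes the usual $i\epsilon$ prescription. The coefficients are real and smooth, the series for $v^{(p)}$ being summed by Borel's lemma. At coincidence $u^{(0)}=1$, and $u^{(1)}_{ab}=-\eta_{ab}$ in the frame $e_a$. Both parametrices obey~(\ref{eq:Had}). Modulo smooth terms, the antisymmetric part of $H^{(1)}$ is $-iE_M$ and that of $H^{(0)}$ is $+iE_M$.

Since $E_M$ commutes with $\bd$, the Proca commutator is $-iE_M(f,f')+iM^{-2}E_M(\bdelta f,\bdelta f')$. By H1, modulo smooth terms,
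\begin{equation}
W_0\equiv H^{(1)}+M^{-2}(\bd\otimes\bd)H^{(0)}\quad\text{(Proca)},\qquad
W_0\equiv(\bd\otimes\bd)H^{(1)}\quad\text{(Maxwell)}.
\end{equation}
As $\bd^2=0$, each entry of $w_0$ involves at most one derivative of a parametrix in each argument.

On the worldline, $\Gamma/t^2$ is smooth and positive, with value $1$ at $t=0$. Using a prime for derivatives in the second argument,
\[
\nabla_a\Gamma=2t\delta_a^0+O(t^2),\qquad\nabla'_b\Gamma=-2t\delta_b^0+O(t^2),\qquad\nabla_a\nabla'_b\Gamma=-2\eta_{ab}+O(t).
\]
Also $\log(-\Gamma_+)-2\ell(t)$ is smooth. Hence~(\ref{eq:wlocal}) holds for $t\ne0$, with $U$ real.

The difference of the two sides of~(\ref{eq:wlocal}) is supported at $t=0$ and obeys~(\ref{eq:WFw}). After smearing in $c$ it is a finite combination of derivatives of $\delta(t)$. Its Fourier transform is then a polynomial which decays rapidly in one direction, so it vanishes. This proves~(\ref{eq:wlocal}).

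The coefficient of $t^{-4}$ in $\nabla_a\nabla'_bH^{(0)}$ is
\[
\Xi_{ab}=\frac{4\delta_a^0\delta_b^0-\eta_{ab}}{2\pi^2}=\frac{{\rm diag}(3,1,1,1)_{ab}}{2\pi^2}.
\]
Half of this matrix is the $M\A$ block of $\CC$. The corresponding coefficient in the two-point function of $\F_{ab}$ and $\F_{de}$ is
\[
-\eta_{be}\Xi_{ad}+\eta_{ae}\Xi_{bd}+\eta_{bd}\Xi_{ae}-\eta_{ad}\Xi_{be}.
\]
For $a<b$ and $d<e$ this equals $\pi^{-2}\delta_{ad}\delta_{be}$, and half of it is the $\F$ block. The mixed block is $O(t^{-3})$.

Finally, expand the trace of $U$ in $t$ at fixed $c$. Hermiticity makes ${\rm Re}\,T_0$ even in $t$, so the real coefficients of $t^{-3}$ and $t^{-1}$ vanish. This gives~(\ref{eq:Tlocal}). $\Box$

\section{The scaling limit}\label{app:scaling}

Here we prove Lemma~\ref{lem:scaling}. Put $w_\lambda(\tau_1,\tau_2)=\lambda^4w_0(\lambda\tau_1,\lambda\tau_2)$ and
\[
w_*=\frac{\CC}{(t-i0)^4}=\frac{\CC}6\int_0^\infty d\nu\,\nu^3e^{-i\nu t}.
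\]
By~(\ref{eq:wlocal}), $w_\lambda v\to w_*v$ locally uniformly for each $v\in C_0^\infty(\real;\complex^N)$. On test functions with values in the range of $\CC$, the form $(v,w_*v)$ is positive definite, because $\widehat v$ is entire. For a finite-dimensional space $\V$ of such functions, with $w_*$-orthonormal basis $v_i$, define
\[
Z_\V=\sum_i|gw_*v_i)(gw_*v_i|,\qquad Z_\V^\lambda=\sum_i|gw_\lambda v_i)(gw_\lambda v_i| .
\]
Then $Z_\V^\lambda\to Z_\V$ in trace norm, and $Z_\V$ increases with $\V$.

For $v\in\V$ and small $\lambda$, let $\phi_v^\lambda$ be the mode associated in Sec.~\ref{sec:modes} with the test function $\lambda v(\tau/\lambda)$. Let $O_\lambda$ be the real unitary $(O_\lambda u)(\tau)=\lambda^{-1/2}u(\tau/\lambda)$. By~(\ref{eq:phiv}),
\[
g^\lambda X\phi_v^\lambda=O_\lambda(gw_\lambda v),\qquad
\|\phi_v^\lambda\|_0^2\le(v,w_\lambda v)\le(1+o(1))\,(v,w_*v)
\]
uniformly on $\V$. Let $L=\{\phi^\lambda_v:v\in\V\}$ and form $Z_L$ with the function $g^\lambda$. By~(\ref{eq:ZL}), $Z_L\ge(1+o(1))^{-1}O_\lambda Z_\V^\lambda O_\lambda^*$. Monotonicity and continuity of $\mu$ now give
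\begin{equation}
\liminf_{\lambda\to0^+}\QQ(g^\lambda)\ge\sup_\V\mu(Z_\V).
\label{eq:liminf}
\end{equation}

For $u\in\HH$ we have
\[
\sup_\V\,(u,Z_\V u)=\sup_{(v,w_*v)\le1}|(w_*v,gu)|^2=\frac16\int_0^\infty d\nu\,\nu^3\,|\CC^{1/2}\widehat{gu}(\nu)|^2,
\]
the value $+\infty$ being allowed. To see the last equality, note that $(w_*v,gu)$ and $(v,w_*v)$ are continuous in $v$ for the Schwartz topology. We may therefore let $\widehat v$ range over $C_0^\infty(0,\infty)$ and use $L^2$ duality.

The operator
\[
K=\frac{\CC}{6}\otimes\int dk\,m(k)\,|p_k)(p_k|
\]
is real, positive and of trace class. By~(\ref{eq:minor}), applied to each component, $(u,Ku)\le\sup_\V(u,Z_\V u)$. Lemma~\ref{lem:dual}(c) and~(\ref{eq:liminf}) give $\liminf\QQ(g^\lambda)\ge\Tr K$. Since $\Tr\CC/6=s/(4\pi^2)$, this is the assertion. $\Box$

\end{document}
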